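# Exact phase-dependent loading of Bloch bands with variably shaped optical lattice potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cold-atom simulations of the Dirac equation begin by loading a cloud into one of two nearly degenerate Bloch bands. Known loading pulses select the band only approximately once the cloud has a momentum width. We construct a lattice pulse that selects it exactly. For any smooth one-dimensional lattice and any size of the gap, the pulse transfers ground-band atoms into a prescribed superposition of excited bands and leaves nothing in the unwanted band, for all quasimomenta of an interval at once. The efficiency can be given any value below one, and for isolated bands the interval can be the whole Brillouin zone. The pulse is given by a closed formula, and the result holds for the full Schrödinger equation. We then prove that exact selection at an open gap is impossible if the pulse has both finite duration and finitely many spatial harmonics.

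## I. Introduction

Several predictions of the Dirac equation that are out of reach for electrons can be tested in systems with a small effective speed of light. Trapped ions are one example [1]. Another is a cloud of atoms in a bichromatic optical lattice, where the first two excited bands form a Dirac cone of adjustable mass. The analogs of Klein tunneling [2] and Veselago lensing [3] have been observed there. The two bands represent particles and antiparticles, so such experiments depend on filling one band without the other.

Grossert, Leder and Weitz [4] loaded these bands with two simultaneous Bragg pulses of relative phase $\varphi$, which prepare $(|2\hbar\kappa\rangle+e^{i\varphi}|{-2\hbar\kappa}\rangle)/\sqrt2$. In their two-band model, the fraction of this state in the unwanted band at quasimomentum $q$ is at best

$$
\frac12\left(1-\frac{m_{\rm eff}c_{\rm eff}}{\sqrt{m_{\rm eff}^2c_{\rm eff}^2+q^2}}\right). \tag{1}
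$$

This vanishes only at $q=0$, and it tends to $1/2$ as the gap closes. They attributed the limited contrast of their data to the momentum width, to coupling to other bands and to limited Rabi frequencies.

Other methods include lattice modulation [5], switching sequences [6], optimal control [7] and fast-forward potentials [8]. These chiefly address one quasimomentum at a time. Ranges of quasimomenta have been treated by numerical optimization, with average gate fidelities above 98% [9] and a calculated $p$-band loading efficiency of 95% [10]. A recent Fermi gas experiment based on the latter work reached 45% [11]. Exact designs for a continuum of detunings are known from inverse scattering in magnetic resonance [12], but they concern two-level systems. To our knowledge, no exact design was known for a continuum of quasimomenta with all bands retained. Here we give one.

Our tool is the dressing method of Zakharov and Shabat [13] for the time-dependent Schrödinger equation [14–16], written as a binary Darboux transformation [17]. Pairs of opposite triangular factorizations are familiar from the long-time analysis of integrable equations [18]. Exchanging two states by reflecting a bright superposition is an idea from few-level control [19]. What we add is the scattering matrix of the dressed lattice, a symmetry condition that restores the original lattice after the pulse, and a choice of data that works at a band edge.

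Section II fixes the setting. Section III states the loading theorem and reduces it to a scattering formula, which Section IV proves. Section V treats pulses of finite duration, and Section VI concludes.

## II. Theoretical background

### A. Loading sequence

We consider noninteracting atoms and set $\hbar=2m=1$. The static Hamiltonian is $H_0=-\partial_z^2+V_0(z)$, where $V_0$ is real and smooth with period $a=\lambda/2=\pi/\kappa$. An example is the lattice of Ref. [4],

$$
V_0=\tfrac12V_1\cos 2\kappa z+\tfrac12V_2\cos(4\kappa z+\phi).
$$

We write $O(|t|^{-\infty})$ for a quantity bounded by $C_n(1+|t|)^{-n}$ for every $n$. A *pulse* is a smooth real potential $W(z,t)$, periodic in $z$, such that $W$ and each of its $z$-derivatives are $O(|t|^{-\infty})$ uniformly in $z$. Let $U$ be the propagator of $H_0+W$. The effect of the pulse is the unitary operator

$$
S=\lim_{t\to\infty}e^{iH_0t}\,U(t,-t)\,e^{iH_0t}.
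$$

The limit exists in norm because $\int\sup_z|W|\,dt<\infty$.

### B. Band structure and channels

The Brillouin zone is a circle of length $2\kappa$. A *channel* is a smooth family of Bloch eigenfunctions

$$
\phi_j(q,z)=e^{i(q+Q_j)z}u_j(q,z),\qquad q\in I_j .
$$

Here $I_j$ is a closed arc or the whole zone, $Q_j$ is a constant, and $u_j$ has period $a$ with $|u_j|^2$ of mean one. The energy is $E_j(q)$ and the group velocity is $v_j=E_j'$. The *mirror* $\bar j$ of a channel is defined by $\phi_{\bar j}(q,z)=\overline{\phi_j(-q,z)}$.

We use finitely many channels, with no Bloch state occurring twice. Then

$$
(\Phi_tf)(z)=\sum_j\int_{I_j} f_j(q)\,\phi_j(q,z)\,e^{-iE_j(q)t}\,\frac{dq}{\sqrt{2\pi}} \tag{2}
$$

defines an isometry from $\mathfrak h=\bigoplus_jL^2(I_j)$ into $L^2(\mathbb R)$. We write $e_j$ for the unit vector of channel $j$. A matrix $B(q)$ acting on the channels is *admissible* if it is smooth and row and column $j$ of $B-1$ vanish near the ends of $I_j$.

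**Slow channels.** These are the ground band $j=0$ and the finitely many excited bands of interest. They have $Q_j=0$ and a common domain $I$. We can always take $I=[-w,w]$ with any $w<\kappa$. If a gap is closed at $q=0$, we use the two analytic branches through the crossing [20]. If the bands are isolated, their Bloch functions can be chosen smooth and periodic in $q$ [21], and $I$ may be the whole zone.

**Fast channels.** These are auxiliary. In the extended zone scheme, band $n$ occupies $n\kappa<|k|<(n+1)\kappa$. Away from the ends of this interval, the free level $k^2$ is separated from the other levels $(k+2l\kappa)^2$ by an amount of order $n$. Perturbation theory therefore gives $v=2k+o(1)$ as $n\to\infty$.

Cover the zone by the four arcs $|q-\nu\kappa/2|\le0.4\kappa$, $\nu=1,\dots,4$. On arc $\nu$ let $R_\nu$ be the channel with

$$
k=(n_\nu+\tfrac12)\kappa+q-\nu\kappa/2,
$$

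and let $L_\nu$ be its mirror. For sufficiently large $n_1<\dots<n_4$, the fast channels lie above the slow ones in energy, and the velocity ranges are strictly ordered:

$$
L_4<\dots<L_1<\{\text{slow channels}\}<R_1<\dots<R_4 . \tag{3}
$$

All $Q_j$ are multiples of $\kappa/2$. Choose smooth real functions $c_\nu(q)$, supported inside the arcs, with $\sum_\nu c_\nu^2=1$, and put

$$
e_R(q)=\sum_\nu c_\nu(q)\,e_{R_\nu},\qquad e_L(q)=\sum_\nu c_\nu(-q)\,e_{L_\nu}.
$$

For $w<0.4\kappa$ a single pair of fast channels suffices.

## III. Exact phase-dependent loading into Bloch states

### A. Main result

**Theorem 1.** *Let $r(q)\ge0$ be a smooth even function on $I$ that vanishes near the ends of $I$, if there are any, and put $\eta=r^2/(1+r^2)$. Let $\chi(q)$ be a smooth unit vector in the span of the excited slow channels. Then there is a pulse of spatial period $2\lambda$ such that, throughout $I$,*

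$$
S\,e_0=\eta\,\chi+e^{i\theta}\Big[(1-\eta)\,e_0+\sqrt{\eta(1-\eta)}\,(e_L-e_R)\Big], \tag{4}
$$

*where $\theta(q)$ is smooth and real.*

Take $r$ constant on the quasimomenta occupied by the cloud. An incoming ground-band amplitude $f(q)$ then produces exactly $\eta f(q)\chi(q)$ in the excited slow bands, with no distortion of modulus or phase. The efficiency $\eta^2$ can be any number below one. The other atoms stay in the ground band or leave through the fast channels.

If $\chi$ is one of the two Dirac bands, the unwanted fraction (1) is replaced by zero at every $q$, however small the gap. The choice $\chi=\cos(\varphi/2)\,e_2+i\sin(\varphi/2)\,e_1$ gives phase-dependent loading with full contrast. Equation (4) involves no band truncation and no rotating-wave approximation. By linearity it also covers mixed states.

### B. The pulse

Let $G(q)$ be an admissible positive definite matrix and $F=G-1$. Let $\phi(z,t)$ be the bounded linear functional $f\mapsto(\Phi_tf)(z)$ on $\mathfrak h$, and let $P_z$ be the projection onto $L^2(-\infty,z)$. Define

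$$
\Omega(z,t)=\Phi_t^\dagger P_z\Phi_t,\qquad
W(z,t)=-2\,\partial_z\!\left[\phi\,(1+F\Omega)^{-1}F\,\phi^\dagger\right]. \tag{5}
$$

Evaluating $W$ requires solving a linear integral equation, but no optimization. To first order in $F$, it is a sum of Bragg drives between the channels.

**Theorem 2.** *Let $N_+$, $N_-$ and $D$ be admissible matrices with the following properties.*

1. *$D$ is positive and diagonal, and $G=N_+N_+^\dagger=N_-DN_-^\dagger$.*
2. *$N_\pm$ have unit diagonal, and $\pm(v_i-v_j)>0$ on the support of every off-diagonal entry $(N_\pm)_{ij}$.*
3. *If $D_j\not\equiv1$, the mirror channel $\bar j$ is present and $D_{\bar j}(-q)=1/D_j(q)$.*

*Then (5) is a pulse with period $\ell$, for any multiple $\ell$ of $a$ with all $e^{iQ_j\ell}=1$. The operator $S$ maps the channels onto themselves and acts there as*

$$
S=N_+^{-1}N_-D^{1/2}e^{i\Theta}, \tag{6}
$$

*with $\Theta$ real and diagonal. If $D_j\equiv1$ and the energies of channel $j$ avoid those of all channels with $D_l\not\equiv1$, then*

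$$
\Theta_j(q)=\frac1{4\pi}\sum_l\int\frac{v_l(q')\ln D_l(q')}{E_l(q')-E_j(q)}\,dq' . \tag{7}
$$

Condition 2 forbids a direct coupling of the ground band to a gapped band near $q=0$, since both velocities vanish there. This is why we need the fast channels.

### C. Proof of Theorem 1

Let $b(q)$ be a smooth unit vector in the slow channels, to be fixed below. Put $\rho=1+r^2$ and

$$
J_+=\sqrt2\,(b\,e_L^\dagger+e_R\,b^\dagger),\qquad J_-=J_+^\dagger,\qquad J_z=e_Re_R^\dagger-e_Le_L^\dagger .
$$

These are spin-one matrices on the span of $e_L,b,e_R$, and they vanish on its complement. They satisfy

$$
G:=e^{rJ_+}e^{rJ_-}=e^{(r/\rho)J_-}\,\rho^{2J_z}\,e^{(r/\rho)J_+}. \tag{8}
$$

It suffices to check this identity in $SL(2)$, where it reads

$$
\begin{pmatrix}1&0\\ r&1\end{pmatrix}\begin{pmatrix}1&r\\0&1\end{pmatrix}
=\begin{pmatrix}1&r/\rho\\0&1\end{pmatrix}\begin{pmatrix}1/\rho&0\\0&\rho\end{pmatrix}\begin{pmatrix}1&0\\ r/\rho&1\end{pmatrix}.
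$$

With respect to the left-moving, slow and right-moving channels,

$$
\rho^{2J_z}=B(-q)^{-1}\oplus1\oplus B(q),\qquad B_{\mu\nu}=\delta_{\mu\nu}+(\rho^2-1)c_\mu c_\nu ,
$$

where we used that $r$ is even. Factor the positive matrix $B$ as $B=\Lambda\,d\,\Lambda^T$, with $d$ diagonal and $\Lambda$ upper triangular with unit diagonal. These factors are smooth, and their row and column $\nu$ are trivial wherever $(\rho^2-1)c_\nu=0$. Set

$$
\begin{aligned}
N_+&=e^{rJ_+},\\
N_-&=e^{(r/\rho)J_-}\left[\Lambda(-q)^{-T}\oplus1\oplus\Lambda(q)\right],\\
D&=d(-q)^{-1}\oplus1\oplus d(q).
\end{aligned}
$$

These matrices are admissible. Condition 1 follows from (8), condition 2 from (3), and condition 3 from the form of $D$. The pulse has period $4a=2\lambda$. The phase $\theta=\Theta_0$ in (7) is smooth and does not depend on $b$.

For a slow vector $x$ we have

$$
\begin{aligned}
N_-D^{1/2}x&=x+\sqrt2\,(r/\rho)\,(b^\dagger x)\,e_L,\\
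N_+^{-1}x&=x-\sqrt2\,r\,(b^\dagger x)\,e_R,\\
N_+^{-1}e_L&=e_L-\sqrt2\,r\,b+r^2e_R .
\end{aligned}
$$

Since $r^2/\rho=\eta$ and $r/\rho=\sqrt{\eta(1-\eta)}$, Eq. (6) gives

$$
Se_0=e^{i\theta}\Big[e_0-2\eta\,(b^\dagger e_0)\,b+\sqrt{2\eta(1-\eta)}\,(b^\dagger e_0)\,(e_L-e_R)\Big]. \tag{9}
$$

The choice $b=(e_0-e^{-i\theta}\chi)/\sqrt2$ yields (4). ∎

### D. Double Bragg pulses with unit efficiency

The superposition used in Ref. [4] can itself be prepared without loss.

**Corollary.** *Suppose that the gap at the crossing is closed, and let $R$ and $L$ be the right- and left-moving branches. Let $w$ be sufficiently small; for free atoms any $w<\kappa$ will do. For every $w_0<w$ and every $\varphi$, there is a pulse of period $\lambda/2$ with*

$$
Se_0=(e_R+e^{i\varphi}e_L)/\sqrt2\qquad\text{for all }|q|\le w_0 .
$$

*Proof.* Use $R$ and $L$ as the only fast channels and the ground band as the only slow one. All $Q_j$ vanish. Since $v_R(0)=-v_L(0)>0=v_0(0)$, the velocities are ordered for small $w$. For free atoms they are ordered for all $w<\kappa$. Take $b=e_0$, and $r=1$ on $|q|\le w_0$. Then (9) equals $e^{i\theta}(e_L-e_R)/\sqrt2$. Multiplying $e_L$ and $e_R$ by smooth phases in the definition of $J_\pm$ changes neither $D$ nor $\theta$, so both output phases can be chosen freely. ∎

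## IV. Scattering by the dressed lattice

We now prove Theorem 2. The idea is that (5) comes from a triangular factorization of $G$ with respect to position. At late times, ordering by position is the same as ordering by velocity. At early times the order is reversed. The two factorizations in condition 1 therefore describe the two ends of the pulse.

### A. Exact solutions

Choose $0<g\le1$ with $G\ge g$. Since $0\le\Omega\le1$, we have $1+\Omega^{1/2}F\Omega^{1/2}\ge g$. Hence

$$
X=(1+F\Omega)^{-1}=1-F\Omega^{1/2}\big(1+\Omega^{1/2}F\Omega^{1/2}\big)^{-1}\Omega^{1/2}
$$

exists and is bounded uniformly in $(z,t)$. The operator $\Gamma=XF$ is self-adjoint, and $X=1-\Gamma\Omega$. Thus $h=\phi\Gamma\phi^\dagger$ is real, and $W=-2h_z$.

The functional $\phi$ is smooth in norm, has bounded derivatives, and obeys $i\phi_t=-\phi_{zz}+V_0\phi$. The definition of $\Omega$ and the continuity equation give

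$$
\Omega_z=\phi^\dagger\phi,\qquad \Omega_t=i(\phi^\dagger\phi_z-\phi_z^\dagger\phi).
$$

Consequently $X_z=-\Gamma\phi^\dagger\phi X$, $X_t=-\Gamma\Omega_tX$ and $\Gamma_z=-\Gamma\phi^\dagger\phi\,\Gamma$. In particular, every $z$-derivative of $h$ is uniformly bounded.

Put $\psi=\phi X$ and $\mu=\phi_z\Gamma\phi^\dagger$. Differentiation gives

$$
\begin{aligned}
h_z&=\mu+\bar\mu-h^2,\\
\psi_{zz}&=\phi_{zz}X-h\,\phi_zX-(\mu+h_z-h^2)\,\psi,\\
i\psi_t&=i\phi_tX+h\,\phi_zX-\bar\mu\,\psi .
\end{aligned}
$$

Adding the last two lines, we obtain

$$
i\psi_t=-\psi_{zz}+(V_0+W)\psi . \tag{10}
$$

Moreover $\psi^\dagger\psi=\partial_z(\Omega X)$. For each $f\in\mathfrak h$, the solution $\psi f$ is therefore bounded in $L^2(\mathbb R)$ uniformly in time. As the potential is bounded, $\psi f$ evolves under the propagator $U$.

Translation by $\ell$ sends $\phi$ to $\phi\,e^{iq\ell}$ and conjugates $\Omega$ by $e^{iq\ell}$, which commutes with $F$. So $W$ has period $\ell$.

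For an admissible matrix $B$, define $\hat B(t)=1+\Phi_t(B-1)\Phi_t^\dagger$ on $L^2(\mathbb R)$. This map respects products and adjoints. Let $\mathcal F=\hat G-1$. Its kernel is $\phi(z)F\phi(y)^\dagger$, whose rows and columns are bounded in $L^2$ uniformly in $t$.

Finally put $K(z,y)=-\phi(z)\Gamma(z)\phi(y)^\dagger$. The identity $\Gamma+\Gamma\Omega F=F$ becomes the Gelfand–Levitan equation

$$
K(z,y)+\mathcal F(z,y)+\int_{-\infty}^zK(z,s)\,\mathcal F(s,y)\,ds=0 , \tag{11}
$$

and we have

$$
h=-K(z,z),\qquad (\psi f)(z)=(\Phi_tf)(z)+\int_{-\infty}^zK(z,y)\,(\Phi_tf)(y)\,dy . \tag{12}
$$

### B. The diagonal factor

The factor $D$ does not oscillate in time, so it could leave a static change of the lattice. Condition 3 prevents this.

Write $\hat D=e^A$. The kernel of $A$ is

$$
A(z,y)=\sum_l\int\ln D_l(q)\,\phi_l(q,z)\,\overline{\phi_l(q,y)}\,\frac{dq}{2\pi}.
$$

It decays faster than any power of $|z-y|$, as do its derivatives. By condition 3, mirror channels cancel on the diagonal, so $A(z,z)=0$.

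Let $A_+$ be the bounded operator with kernel $A(z,y)$ for $y\le z$ and zero otherwise. Then $A=A_++A_+^\dagger$. The kernel $A(z,y)$ is annihilated by $H_{0,z}-H_{0,y}$. Two integrations by parts therefore give, for test functions $u$,

$$
[H_0,A_+]\,u(z)=-2\Big(\frac{d}{dz}A(z,z)\Big)u(z)=0 .
$$

The operator $A_+$ also commutes with translation by $a$. Bloch energies at fixed quasimomentum are simple except at the center and edge of the zone, so $A_+$ is diagonal in the Bloch basis. It follows that

$$
A_+=\tfrac12A+i\Theta,\qquad \hat D=e^{A_+}\big(e^{A_+}\big)^\dagger , \tag{13}
$$

with $\Theta$ real and diagonal.

To compute $\Theta_j$, use condition 3 to replace $\phi_l(z)\overline{\phi_l(y)}$ in the kernel by half of its difference with its complex conjugate. For solutions $u$ and $\phi_j$ of energies $E_l$ and $E_j$,

$$
u\,\phi_j=\frac{\partial_z(u\,\partial_z\phi_j-\phi_j\,\partial_zu)}{E_l-E_j}.
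$$

Apply this with $u=\overline{\phi_l}$ and $u=\phi_l$. The boundary terms at $-\infty$ vanish after the $q'$-integration, by the Riemann–Lebesgue lemma. The terms at $z$ combine to

$$
\frac{\overline{\phi_l}\,\partial_z\phi_l-\phi_l\,\partial_z\overline{\phi_l}}{E_l-E_j}\,\phi_j=\frac{iv_l}{E_l-E_j}\,\phi_j .
$$

Thus $A_+\phi_j=i\Theta_j\phi_j$, with $\Theta_j$ given by (7).

### C. Decay of the pulse

By condition 1 and (13), $\hat G=MM^\dagger$, where

$$
M=\hat N_+(t)\quad(t\ge0),\qquad M=\hat N_-(t)\,e^{A_+}\quad(t<0).
$$

We claim that the continuous kernels of both $M-1$ and $Y=M^{-1}-1$ are bounded, for every $n$, by

$$
C_n\,(1+|t|+y-z)^{-n}\qquad\text{when }y\ge z. \tag{14}
$$

The inverses $N_\pm^{-1}$ are polynomials in the nilpotent matrices $N_\pm-1$, so they also satisfy condition 2. Each off-diagonal entry of $N_\pm$ or $N_\pm^{-1}$ contributes an integral over $q$ with a smooth amplitude and the phase

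$$
q(z-y)-(E_i-E_j)\,t .
$$

For $\pm t\ge0$ and $y\ge z$, condition 2 shows that the derivative of this phase has modulus at least $y-z+\delta|t|$, for some $\delta>0$. Its higher derivatives are $O(|t|)$. Repeated integration by parts proves (14) for $\hat N_\pm-1$ and $\hat N_\pm^{-1}-1$.

The kernels of $e^{\pm A_+}-1$ vanish for $y\ge z$. By the exponential series, they are dominated by a bounded integrable function of $z-y$. Multiplication by $e^{\pm A_+}$ on either side therefore preserves (14), which proves the claim.

Now $M^{-1}\hat G=M^\dagger$. For $y\le z$ this identity reads

$$
\begin{aligned}
&Y(z,y)+\mathcal F(z,y)+\int_{-\infty}^zY(z,s)\,\mathcal F(s,y)\,ds\\
&\qquad=\overline{(M-1)(y,z)}-\int_z^\infty Y(z,s)\,\mathcal F(s,y)\,ds .
\end{aligned} \tag{15}
$$

By (14), the right side is $O(|t|^{-\infty})$, uniformly in $z$, both pointwise and in $L^2(-\infty,z)$ as a function of $y$. Subtract (11) from (15). Since $P_z\hat GP_z\ge g$ on $L^2(-\infty,z)$, we find

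$$
\sup_z\|Y(z,\cdot)-K(z,\cdot)\|_{L^2(-\infty,z)}=O(|t|^{-\infty}). \tag{16}
$$

Inserting (16) into the same difference at $y=z$ gives $K(z,z)=Y(z,z)+O(|t|^{-\infty})$. By (12) and (14), $\sup_z|h|=O(|t|^{-\infty})$.

All $z$-derivatives of $h$ are bounded. The Landau–Kolmogorov inequality

$$
\|\partial_z^nh\|_\infty^2\le C_n\,\|h\|_\infty\,\|\partial_z^{2n}h\|_\infty
$$

then shows that they decay in the same way. Hence $W$ is a pulse.

### D. Incoming and outgoing states

Equations (12), (14) and (16) give

$$
\sup_z|\psi f-M^{-1}\Phi_tf|=O(|t|^{-\infty})\,\|f\| . \tag{17}
$$

Here $M^{-1}\Phi_tf=\Phi_tf_\pm$ for $\pm t>0$, with

$$
f_+=N_+^{-1}f,\qquad f_-=e^{-i\Theta}D^{-1/2}N_-^{-1}f .
$$

Since $W$ is a pulse, $e^{iH_0t}\psi f$ has limits in $L^2$ as $t\to\pm\infty$. To identify them, let $u$ be a test function. Energy conservation bounds $\|\partial_ze^{-iH_0t}u\|_2$, so $\|z\,e^{-iH_0t}u\|_2$ grows at most linearly in $|t|$. By the Cauchy–Schwarz inequality, so does $\|e^{-iH_0t}u\|_1$. Together with (17), this gives

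$$
\langle e^{-iH_0t}u,\ \psi f-\Phi_tf_\pm\rangle\to0\qquad(t\to\pm\infty).
$$

The limits are therefore $\Phi_0f_\pm$, and $S\Phi_0f_-=\Phi_0f_+$. Both maps $f\mapsto f_\pm$ are bijections of $\mathfrak h$. This is (6), and Theorem 2 is proved. ∎

## V. Pulses of finite duration

A laboratory pulse lasts for a finite time and contains finitely many harmonics. Let $W_{T,J}$ be obtained from (5) by restricting to $|t|\le T$ and keeping the spatial harmonics of order at most $J$. Duhamel's formula and the decay of all $z$-derivatives give, for every $n$,

$$
\|S_{T,J}-S\|\le\int\sup_z|W-W_{T,J}|\,dt\le C_n\,(T^{-n}+J^{-n}).
$$

The population of the unwanted band is at most the square of this bound, whatever the momentum distribution in $I$. At an open gap, the error cannot be removed by a better finite design.

**Theorem 3.** *Let $V_0$ be a trigonometric polynomial whose gap between the first two excited bands is open. Let $W$ vanish outside $0\le t\le T$. Suppose that $W$ is a trigonometric polynomial in $z$ of fixed degree, with bounded coefficients and with a period $\ell$ that is a multiple of $a$. For $0<q<\kappa$, let $a_1(q)$ and $a_2(q)$ be the amplitudes for passing from the ground band to these two bands at the same $q$. If one of them vanishes on an interval, both vanish identically.*

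*Proof.* We continue the amplitudes around the branch point found by Kohn [21].

Bloch energies solve $\Delta(E)=2\cos qa$, where $\Delta$ is Hill's discriminant. The zeros of $\Delta'$ are real and simple, there is one in each gap, and there are no others [22]. In our gap, $\Delta$ therefore has a nondegenerate maximum $2\cosh(y_*a)$ with $y_*>0$.

Move $q$ along the real axis to $0$, up the imaginary axis, once around $iy_*$ on a small circle, and back. The energies $E_0$, $E_1$, $E_2$ continue analytically along this path. The circuit exchanges $E_1$ and $E_2$. It returns $E_0$ to itself, because $\Delta'$ has no zero below the spectrum.

Let $c(z,E)$ and $s(z,E)$ be the cosine-like and sine-like solutions at $z=0$, and put

$$
\beta(E,q;z)=s(a,E)\,c(z,E)+\big(e^{iqa}-c(a,E)\big)\,s(z,E).
$$

This function is entire in all three variables. It is a Bloch wave when $\Delta(E)=2\cos qa$, and it is nonzero for $0<q<\kappa$. For such $q$, the amplitude $a_n$ is a nonzero multiple of

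$$
b_n(q)=\int_0^\ell\beta(E_n,-q;z)\,\big[U(T,0)\,\beta(E_0,q;\cdot)\big](z)\,dz .
$$

In the plane-wave basis $p_j=q+2\pi j/\ell$, write $U(T,0)=e^{-iTp^2}U_I(q)$. The generator of $U_I$ has entries $e^{it(p_j^2-p_l^2)}$ times a Fourier coefficient of $V_0+W$. Only bounded values of $|j-l|$ occur, so $\operatorname{Im}(p_j^2-p_l^2)$ is bounded on compact sets of complex $q$. The Dyson series then shows that $U_I(q)$ is an entire family of bounded operators.

The factor $e^{-iTp_j^2}$ grows at most exponentially in $|j|$. The periodic function $e^{iqz}\beta(E_n,-q;z)$ is entire in $z$, so its Fourier coefficients decay faster than any exponential, locally uniformly in $q$. Hence $b_1$ and $b_2$ continue analytically along the path, which exchanges them. If one vanishes on an interval, both vanish. ∎

The theorem covers Bragg pulses, switching sequences and lattice shaking of finite duration that end in the original lattice. Exact selection at an open gap thus requires infinite tails or infinitely many harmonics.

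## VI. Conclusion

We have shown that a variably shaped lattice can load any prescribed superposition of Bloch bands near a crossing, with no population in the unwanted band for a whole continuum of quasimomenta. This removes, exactly and at any lattice depth, the contamination that momentum width and coupling to other bands cause in double Bragg loading. The efficiency can be any number below one. At a closed gap, the equal superposition of the two branches can be prepared with efficiency one.

The result concerns noninteracting atoms in one dimension. The pulse of Theorem 1 has a period of four lattice cells, rapidly decaying tails and, in general, infinitely many harmonics. We have not optimized its duration or depth, and we do not know whether $\eta=1$ can be attained in Eq. (4). Both questions remain for future work, as does the number of harmonics needed to reach a given contrast in a Klein tunneling or Veselago lensing experiment.
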